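\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{myclaim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newenvironment{proofof}[1]{\medskip\noindent\emph{Proof of #1. }\ignorespaces}{\hfill\qed\medskip\par}
\newenvironment{proofclaim}{\noindent{\em Proof.}}{\hfill$\diamond$\medskip\par}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\Oh}{{\cal O}}

\begin{document}

\title{Superlinear lower bounds for distance problems\\ on disk graphs and unit disk graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Disk graphs have distance VC-dimension at most four, and their diameter is now known to be computable in truly subquadratic time.
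We give evidence that near-linear time is out of reach, even for unit disks.
Our reductions start from the satisfiability of polynomial-size Boolean formulas (Formula-SETH), and so they do not depend on 3SUM, APSP or SETH.
\begin{itemize}
\item Our first result is that the Wiener index of $n$ unit disks requires time $n^{4/3-o(1)}$.
\item Then we prove the same bound for the {\em radius} of a disk graph, even if the disks have the same size up to a factor $1+1/n$. Every exact distance oracle for these graphs needs preprocessing time $n^{4/3-o(1)}$ or query time $n^{1/3-o(1)}$.
\item Finally, we prove that computing all {\em eccentricities} of a {\em unit} disk graph requires time $n^{11/10-o(1)}$.
\end{itemize}
Under the $\forall\exists$ version of the hypothesis, the last two exponents also hold for the {\em diameter}.
We encode an assignment as a straight ray through a sequence of planar point sets. Each set is polynomially smaller than the number of rays, and yet, by the Chinese Remainder Theorem, it can read one chosen variable of every ray.
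\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the limits of exact distance computation on unweighted graphs with a geometric structure.
Ducoffe, Habib and Viennot~\cite{DHV22} proposed to explain fast diameter algorithms by a single parameter, the {\em distance VC-dimension}, that is, the VC-dimension of the family of all balls.
Their program has led to truly subquadratic algorithms for many classes, most recently for the intersection graphs of disks in the plane~\cite{CCG25,BOPY26,GW26}.
The savings in these algorithms are small, and it is natural to ask how far they can be improved.
A single breadth-first search in a disk graph takes near-linear time.
Could the same be true for the diameter, the radius, or the construction of a distance oracle?
We show that the answer is no, unless exhaustive search for (quantified) Boolean formulas can be sped up exponentially.

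\subsection{Related work}

\paragraph{Bounded distance VC-dimension.}
The algorithms in~\cite{DHV22} store every ball as a union of few intervals of a spanning path with low stabbing number.
For graphs with $m$ edges, diameter $k$ and distance VC-dimension $d$, the running time was improved to $\tilde\Oh(kmn^{1-1/d})$ in~\cite{DKP24}.
Chan et al.~\cite{CCG25} then removed the dependency on $k$, at the price of a larger exponent.

\paragraph{Disk graphs.}
These graphs are given by their disks, so that the input has linear size.
They have distance VC-dimension at most four~\cite{CGL24}.
For unit disks, the first truly subquadratic algorithms for the diameter, the eccentricities, the Wiener index and distance oracles appear in~\cite{CCG25}.
The diameter can now be computed in expected time $\tilde\Oh(n^{2-1/12})$ for unit disks and $\tilde\Oh(n^{2-1/16})$ for arbitrary disks~\cite{BOPY26}; see also~\cite{GW26}.
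Bringmann et al.~\cite{BKK22} proved quadratic conditional lower bounds for unit segments, congruent triangles and unit balls in $\mathbb{R}^3$.
Their constructions do not apply to disks.
To our knowledge, no superlinear lower bound for these problems on disk graphs had been derived from a satisfiability hypothesis.

\paragraph{The exponent $4/3$.}
Many planar problems, starting with Hopcroft's point-line incidence problem, are solved in about $n^{4/3}$ time by range searching.
The classical evidence that this is optimal concerns restricted models of computation~\cite{Eri96}.
We obtain the same exponent from a satisfiability problem, with no restriction on the algorithm.
Our proofs need many consecutive range searching steps, and they say nothing about Hopcroft's problem itself.

\paragraph{Hardness hypotheses.}
The choice of a hypothesis requires some care.
The 3SUM and APSP hypotheses were recently refuted~\cite{AV26}.
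Further preprints announce the failure of the hyperclique hypothesis, and even of ETH and SETH; see~\cite{Rect26,MIT26}.
We rely instead on the much weaker assumption that exhaustive search is essentially optimal for {\em formulas} of arbitrary polynomial size, following~\cite{AHVW16,AB18}.
We are not aware of any algorithm that contradicts it.
A deterministic one would imply that NEXP has no polynomial-size formulas~\cite{Wil14,AHVW16}.

\subsection{Our contributions}

Our two assumptions, Formula-SETH and its $\forall\exists$ version, are stated in Sec.~\ref{sec:hyp}.
In all our instances the centers and the radii are rational numbers with $\Oh(\log n)$ bits.
The bounds below hold for every fixed $\varepsilon>0$; the exponent hidden in the word ``polylogarithmic'' depends on $\varepsilon$.

\paragraph{First example.}
Place a tiny cluster of points around each of $(0,0),(1,0),\ldots,(H,0)$, and join two points when they are at distance at most one.
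A path with $H$ edges from the first cluster to the last has almost no slack, so it must be nearly straight.
For some pairs of ends there is no slack at all.
Such a pair is at distance $H$ exactly when its segment meets a point in every cluster.
With integer grids of size $\kappa\times\kappa^2$, as in the standard extremal example for point-line incidences, we get about $\kappa^4$ such segments on about $\kappa^3$ points.
We let each segment stand for an assignment, and we delete points so that only the satisfying assignments survive.

\begin{restatable}{theorem}{wiener}\label{thm:wiener}
Under Formula-SETH, the Wiener index of a unit disk graph cannot be computed in time $\Oh(n^{4/3-\varepsilon})$, even if its diameter is polylogarithmic.
\end{restatable}

\paragraph{Overview of our techniques.}
The difficulty is that a point is shared by about $\kappa$ segments, so it cannot know which assignment is being tested.
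However, a segment with ends at lateral positions $H\alpha$ and $H\beta$ meets the $i^{th}$ cluster at position $(H-i)\alpha+i\beta$.
If a small prime $\pi$ divides $i$, then this position reveals $\alpha \bmod \pi$.
If $\pi$ divides $H-i$, then it reveals $\beta\bmod\pi$.
We store the variables in such residues, so that every cluster can read one variable of our choice.
The formula is then evaluated along the segment, one literal at a time, with the slack of the path as its only memory.

Chinese remaindering has been used in other fine-grained reductions~\cite{Che18,SXY26}, and the detection of arithmetic progressions has been used as a source of geometric hardness~\cite{DFG26,Fis26}.
Our way of evaluating formulas is a variant of the simulation of formulas by monotone branching programs~\cite{BLMS98}.
The new ingredient is the realization of all this by shortest paths among disks.

\paragraph{From counting to extremal distances.}
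For the radius and the diameter, all but a few designated pairs must be at a small distance.
So we let a single pair test many assignments at once, along parallel rays.
Tiny variations of the radii are enough to do so with no loss in the exponent.

\begin{restatable}{theorem}{disks}\label{thm:disks}
Consider the disk graphs of polylogarithmic diameter in which any two disks have the same radius up to a factor $1+1/n$.
Under Formula-SETH, their radius cannot be computed in time $\Oh(n^{4/3-\varepsilon})$, and they have no exact distance oracle with preprocessing time $\Oh(n^{4/3-\varepsilon})$ and query time $\Oh(n^{1/3-\varepsilon})$.
Under $\forall\exists$-Formula-SETH, their diameter cannot be computed in time $\Oh(n^{4/3-\varepsilon})$.
\end{restatable}

In contrast, planar graphs have exact oracles that are optimal up to subpolynomial factors in all parameters~\cite{MP26}.
Our most technical result removes the variation of the radii, at the cost of a smaller exponent.

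\begin{restatable}{theorem}{unitdisks}\label{thm:unit}
Under Formula-SETH, the eccentricities of a unit disk graph cannot be computed in time $\Oh(n^{11/10-\varepsilon})$, and there is no exact distance oracle for unit disk graphs with preprocessing time $\Oh(n^{11/10-\varepsilon})$ and query time $\Oh(n^{3/10-\varepsilon})$.
Under $\forall\exists$-Formula-SETH, the diameter of a unit disk graph cannot be computed in time $\Oh(n^{11/10-\varepsilon})$.
\end{restatable}

We do not prove matching upper bounds, and our results on the diameter need the stronger of the two hypotheses.

\subsection{Organization of the paper}

Sec.~\ref{sec:def} introduces the hypotheses and our basic tools.
Theorems~\ref{thm:wiener},~\ref{thm:disks} and~\ref{thm:unit} are proved in Sec.~\ref{sec:wiener},~\ref{sec:disks} and~\ref{sec:unit}, respectively.
We end with some open problems in Sec.~\ref{sec:ccl}.

\section{Preliminaries}\label{sec:def}

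\subsection{Graphs and distances}

A {\em disk graph} is the intersection graph of $n$ closed disks in the plane.
It is a {\em unit disk graph} if all the disks have the same radius.
The distance $dist(u,v)$ is the least number of edges on a $uv$-path, and the eccentricity of $u$ is $\max_v dist(u,v)$.
The radius and the diameter of a graph are its smallest and largest eccentricity.
The Wiener index $W(G)$ is the sum of the distances over all unordered pairs.
We write $[k]=\{0,\ldots,k-1\}$.

\subsection{Hypotheses}\label{sec:hyp}

A {\em formula} is a binary tree of $\wedge$ and $\vee$ gates whose leaves are literals.
Its size is its number of leaves.

\begin{hypothesis}[Formula-SETH]
For every $\varepsilon>0$ there is a $C$ such that the satisfiability of formulas with $\nu$ variables and size at most $\nu^C$ cannot be decided in time $\Oh(2^{(1-\varepsilon)\nu})$.
\end{hypothesis}

\begin{hypothesis}[$\forall\exists$-Formula-SETH]
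For every $\rho\in(0,1)$ and $\varepsilon>0$ there is a $C$ such that the following cannot be decided in time $\Oh(2^{(1-\varepsilon)\nu})$.
Given a formula with $\nu$ variables and size at most $\nu^C$, does every assignment of the first $\lceil(1-\rho)\nu\rceil$ variables extend to a satisfying assignment?
\end{hypothesis}

The second hypothesis implies the first.
We introduce it as the analogue, for formulas, of the $\forall\exists$-SETH of~\cite{ABHS22}.
Our reductions are deterministic, so they also apply to randomized algorithms if the hypotheses do.

{\em From now on $\varphi$ is a formula with $\nu$ variables and size $s\leq\nu^C$, where $C$ is fixed and $\nu$ is large. The notation $\Oh^*$ hides factors polynomial in $\nu$.}
We may also assume that $\varepsilon$ is small.

\subsection{Encoding of assignments}

We encode an assignment by a few integers $\xi_1,\ldots,\xi_r$, with prescribed positive integer {\em weights} $w_1,\ldots,w_r$.
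Let $w=\sum_j w_j$, and set
$$\ell=\lceil 2\log_2\nu\rceil,\qquad \mu=2^{\ell+1},\qquad m=\lceil \nu/(w\ell)\rceil,\qquad \kappa=\mu^m .$$
Then $\mu=\Oh(\nu^2)$ and $\kappa^w=2^{\nu+o(\nu)}$.
There are $\Omega(\nu^2/\log\nu)$ primes between $\mu/2$ and $\mu$, and we give $w_jm$ of them to each $\xi_j$.
Every such prime $\pi$ provides $\ell$ slots, namely the $\ell$ lowest bits of $\xi_j\bmod\pi$.
There are at least $\nu$ slots in total, and we put each variable in its own slot.
We say that the variable is {\em carried} by $\xi_j$ and that $\pi$ is its prime.

\begin{lemma}\label{lem:crt}
Every assignment of the variables carried by $\xi_j$ is encoded by some $\xi_j\in[\kappa^{w_j}]$.
\end{lemma}

\begin{proof}
The primes of $\xi_j$ exceed $2^\ell$, and their product is less than $\kappa^{w_j}$. Apply the Chinese Remainder Theorem.
\end{proof}

For the $\forall\exists$ problem with $\rho=w_j/w$, there are enough slots to put the existential variables in $\xi_j$ and the universal variables in the other integers.
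To refute either hypothesis, it suffices to solve the corresponding problem in time $\Oh^*(\kappa^{w-\varepsilon'})$ for some $\varepsilon'>0$ that does not depend on $C$.

\subsection{Sieves}

A {\em sieve} is a sequence of steps $(I_j,\lambda_j)$, for $1\leq j\leq J$.
Here $I_j$ is an interval of integers, and $\lambda_j$ is a literal or the constant {\sc false}.
Under a given assignment, an integer $e$, called a {\em level}, is {\em closed} at step $j$ if $e\in I_j$ and $\lambda_j$ is false.
Otherwise it is {\em open}.

\begin{lemma}\label{lem:sieve}
We can compute in polynomial time a sieve with $J\leq 2s$ steps and all $I_j\subseteq[s]$ such that the following holds.
An assignment satisfies $\varphi$ if and only if there are levels $0\leq e_1\leq\cdots\leq e_J<s$ such that each $e_j$ is open at step $j$.
\end{lemma}

\begin{proof}
Consider a token that moves, at each step, to the least open level that is not smaller than its current level.
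Let $\psi$ be a formula with $\omega$ gates of type $\vee$, and let $b>a+\omega$.
We construct a sieve $S(\psi,a,b)$, with intervals inside $[a,b)$, that moves the token from $a$ to $a+\omega$ if $\psi$ is true, and from $a$ to $b$ otherwise.
Let $\omega_1$ be the number of $\vee$ gates in $\psi_1$.
\begin{itemize}
\item For a literal $\lambda$, take the single step $([a,b),\lambda)$.
\item For $\psi_1\wedge\psi_2$, take $S(\psi_1,a,b)$ and then $S(\psi_2,a+\omega_1,b)$. A token that has reached $b$ stays there.
\item For $\psi_1\vee\psi_2$, take $S(\psi_1,a,a+\omega_1+1)$, then $S(\psi_2,a+\omega_1+1,b)$, and then the step $([a+\omega_1,a+\omega),\textsc{false})$.
If $\psi_1$ is true, then the token waits at $a+\omega_1$ until the last step moves it to $a+\omega$.
Otherwise the second part moves it to $a+\omega$ or to $b$, according to the value of $\psi_2$.
\end{itemize}
Now take $S(\varphi,0,s)$, which has one step per leaf and one per $\vee$ gate.
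The token follows the pointwise smallest nondecreasing sequence of nonnegative open levels, and it ends below $s$ if and only if $\varphi$ is true.
\end{proof}

We fix this sieve for the rest of the paper.
The {\em variable of step $j$} is that of $\lambda_j$, or an arbitrary variable if $\lambda_j$ is a constant.

\subsection{Layered systems}

\begin{definition}
A {\em layered system} is a sequence of finite sets $L_i$, indexed by consecutive integers.
Each element $u$ has a {\em position} $p(u)$ and two values $\In(u)$ and $\Out(u)$, all rational.
In the associated graph every layer is a clique, and $u\in L_i$ is adjacent to $u'\in L_{i+1}$ if and only if
$$\Out(u)-\In(u')\geq (p(u')-p(u))^2 .$$
There are no other edges.
The {\em point} $(x,h)$ is an element with position $x$ and with $\In=\Out=h$; we call $h$ its {\em height}.
\end{definition}

Multiplying all positions by $Q$ and all values by $Q^2$ does not change the graph.
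So we can clear a common denominator before applying the next lemma.

\begin{lemma}\label{lem:real}
Suppose that all positions and values are integers of absolute value at most $M$.
Then the graph is a disk graph whose radii agree up to a factor $1+1/M$.
If all elements are points, then it is a unit disk graph.
\end{lemma}

\begin{proof}
Let $\delta=1/(10M)$.
We represent $u\in L_i$ by the disk with
$$\text{center }\Big(i+\tfrac{\delta^2}{4}(\Out(u)+\In(u)),\ \delta p(u)\Big)\quad\text{and radius }\ \tfrac12+\tfrac{\delta^2}{4}(\Out(u)-\In(u))+\tfrac{\delta^2}{8}.$$
The claims about the radii are immediate.
Disks in the same layer intersect, and disks at least two layers apart do not.
For $u\in L_i$ and $u'\in L_{i+1}$, let $r$ be the sum of the radii and let $d$ be the horizontal distance between the centers. Then
$$\frac{r^2-d^2}{\delta^2}=\Big(\Out(u)-\In(u')+\tfrac12\Big)\Big(1+\tfrac{\delta^2}{4}\big(\Out(u')-\In(u)+\tfrac12\big)\Big).$$
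This differs from $\Out(u)-\In(u')+\frac12$ by less than $\frac12$.
The disks intersect if and only if it is at least the integer $(p(u')-p(u))^2$, and the lemma follows.
\end{proof}

A path is {\em monotone} if each of its edges goes from a layer to the next one.
We control monotone paths with a potential.
A {\em front} of slope $\sigma$ is a family of functions $F_\theta(x)=y-2\sigma x+\theta\sigma^2$, where $y$ is a constant.
The {\em deficit} of a pair $(x,h)$ at time $\theta$ is $F_\theta(x)-h$.
For a point in layer $i$, the time is $i$ unless we say otherwise.

\begin{lemma}\label{lem:deficit}
Let $\Delta>0$. Let $f$ be the deficit of $(x,h)$ at time $\theta$, and let $f'$ be the deficit of $(x',h')$ at time $\theta+\Delta$. Then
$$h-h'\geq \frac{(x'-x)^2}{\Delta}\quad\Longleftrightarrow\quad f'-f\geq\frac{(x'-x-\Delta\sigma)^2}{\Delta}.$$
\end{lemma}

\begin{proof}
We have $f'-f=h-h'-2\sigma(x'-x)+\Delta\sigma^2$. Expand the square on the right.
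\end{proof}

Thus deficits never decrease along a monotone path of points, and every deviation from the slope $\sigma$ must be paid for.

\section{The Wiener index of unit disk graphs}\label{sec:wiener}

We start with a lemma that will be used again in Sec.~\ref{sec:unit}.
Suppose that the variables are carried by $\alpha,\beta\in[\kappa]$ and by some further integers $\zeta_1,\zeta_2,\ldots$
Let $H$ be the least power of two larger than $2s\mu$, and put
$$\sigma=\beta-\alpha,\qquad c_i=H\alpha+i\sigma=(H-i)\alpha+i\beta .$$
Consider step $j$ of the sieve, and let $\pi$ be the prime of its variable.
Choose an integer $i_j\in((j-1)\mu,j\mu]$ such that $\pi$ divides $H-i_j$ if this variable is carried by $\beta$, and $\pi$ divides $i_j$ otherwise.
Then $0<i_1<\cdots<i_J<H$.
A level is {\em open in layer $i_j$} if it is open at step $j$.
In the other layers all levels are open.

\begin{lemma}\label{lem:read}
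Let $0<i<H$. The levels that are open in layer $i$ can be computed in polynomial time from $i$, from $c_i$, and from any integers $\zeta_k'\equiv\zeta_k\pmod i$.
\end{lemma}

\begin{proof}
Assume that $i=i_j$, and let $\pi$ be as above. Since $\pi$ is odd, $H$ is invertible modulo $\pi$.
If $\pi$ divides $H-i$, then $c_i\equiv H\beta\pmod\pi$.
If $\pi$ divides $i$, then $c_i\equiv H\alpha$ and $\zeta_k'\equiv\zeta_k\pmod\pi$.
In both cases we recover the residue that holds the variable of step $j$.
\end{proof}

This computation makes sense for arbitrary integers $c,\zeta_1',\zeta_2',\ldots$
We say that such a tuple {\em opens} the levels that are returned.

\wiener*

\begin{proof}
We encode the assignments by $\alpha,\beta\in[\kappa]$ and $z\in[\kappa^2]$, so that $w=4$.
Consider the following layered system of points, where $z'$ ranges over the integers with $|z'|\leq H\kappa^2$.
\begin{itemize}
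\item $L_0=U$ consists of the points $(H\alpha,z)$.
\item $L_H=V$ consists of the points $(H\beta,\,z'-\frac{s-1}{2s})$.
\item For $0<i<H$, the layer $L_i$ contains the point $(c,\,z'-\frac{e}{2s})$ for every $c\in[H\kappa]$, every $z'$ and every $e\in\{0,\ldots,s\}$ opened by $(c,z')$. It also contains the {\em top point} $(0,2H^2\kappa^2)$.
\end{itemize}
By Lemma~\ref{lem:real} we obtain a unit disk graph $G$.
It has $\Oh^*(\kappa^3)$ vertices, and it is constructed in time $\Oh^*(\kappa^3)$.
Note that level $s$ is always open.

Let $u=(H\alpha,z)\in U$ and $v=(H\beta,z'-\frac{s-1}{2s})\in V$, and call $k=z-z'-H\sigma^2$ the {\em slack} of this pair.
The pairs of slack zero are in bijection with the triples $(\alpha,\beta,z)$.

\begin{myclaim}\label{cl:slack}
We have $dist(u,v)=H$ if $k\geq1$, or if $k=0$ and $(\alpha,\beta,z)$ satisfies $\varphi$. Otherwise $dist(u,v)=H+1$.
\end{myclaim}

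\begin{proofclaim}
Take the front of slope $\sigma$ for which $u$ has deficit $0$.
Then $F_i(c_i)=z-i\sigma^2=:z_i$, and $v$ has deficit $k+\frac{s-1}{2s}$.
The distance is $H$ if and only if there is a monotone path from $u$ to $v$.
By Lemma~\ref{lem:deficit}, there is none if $k<0$.
If $k\geq 1$, then the points $(c_i,z_i-\frac12)$ form one.

Let $k=0$. On a monotone path all deficits lie in $[0,\frac12)$.
Since the positions are integers, the path cannot deviate from the slope $\sigma$.
So its vertex in layer $i$ is $(c_i,z_i-\frac{e_i}{2s})$, where $0\leq e_1\leq\cdots\leq e_{H-1}<s$.
Conversely, such a sequence is a path as soon as its points are present.
We have $z_i\equiv z\pmod i$.
Hence, by Lemma~\ref{lem:read}, the $i^{th}$ point is present if and only if $e_i$ is open in layer $i$ under the assignment $(\alpha,\beta,z)$.
By Lemma~\ref{lem:sieve}, a monotone path exists if and only if this assignment satisfies $\varphi$.

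Finally, $u$ has a neighbour in $L_1$, and every top point is adjacent to the whole next layer. So $dist(u,v)\leq H+1$.
\end{proofclaim}

The same argument shows that $G$ has diameter $\Oh(H)$, which is polylogarithmic in $n$.
The vertices of $U$ have all their other neighbours in the clique $L_1$, and similarly for $V$.
So deleting $U$ or $V$ does not change the remaining distances, and
$$\sum_{u\in U,\,v\in V}dist(u,v)=W(G)-W(G-U)-W(G-V)+W(G-U-V).$$
We compute this sum for $G$, and also for the graph in which only level $s$ is open in layer $1$.
In the latter graph, exactly the pairs of positive slack are at distance $H$.
Therefore the two sums differ if and only if $\varphi$ is satisfiable.
An $\Oh(n^{4/3-\varepsilon})$-time algorithm would decide this in time $\Oh^*(\kappa^{4-3\varepsilon})$.
\end{proof}

\section{Radius and diameter of disk graphs}\label{sec:disks}

\disks*

We encode the assignments by $p,\sigma\in[\kappa]$ and $y\in[\kappa^2]$.
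A {\em query} is a pair $q=(\sigma,y)$.
It is {\em good} if $(p,\sigma,y)$ satisfies $\varphi$ for some $p$.
Its front is $F_\theta(x)=y-2\sigma x+\theta\sigma^2$, and its $p^{th}$ {\em ray} is at position $p+\theta\sigma$ at time $\theta$.
We construct a layered system $L_0,\ldots,L_D$, where $D=J+3$.
The end layers are $L_0=U=\{u_q\}$ and $L_D=V=\{v_q\}$.
Every other layer is made of a {\em screen}, which tests the rays, and of two {\em channels}, which take care of the pairs $u_q,v_{q'}$ with $q\neq q'$.

\subsection{The screens}

Let $\Theta=(J+1)\mu$.
Screen $j$, for $0\leq j\leq J+1$, lies in layer $j+1$ and has a time $\theta_j=a_j/b_j$.
We set $(a_0,b_0)=(0,1)$ and $(a_{J+1},b_{J+1})=(\Theta,1)$.
For $1\leq j\leq J$, let $\pi$ be the prime of the variable of step $j$.
\begin{itemize}
\item If this variable is carried by $p$, then $b_j=1$, and $a_j$ is a multiple of $\pi$ in $(j\mu,(j+1)\mu)$.
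\item Otherwise, $b_j=\pi$ and $a_j=j\mu\pi+1$.
\end{itemize}
The gaps $\Delta_j=\theta_{j+1}-\theta_j$ lie in $(0,2\mu)$.
At time $\theta_j=a/b$, the position of the ray and the value of the front at this position are $X/b$ and $Z/b$, where
\begin{equation}\label{eq:XZ}
X=bp+a\sigma\in[2\mu\Theta\kappa],\qquad Z=by-2b\sigma p-a\sigma^2,\qquad |Z|\leq 3\mu\Theta\kappa^2 .
\end{equation}

\begin{lemma}\label{lem:read2}
For $1\leq j\leq J$, the variable of step $j$ can be computed in polynomial time from $(X,Z)$.
\end{lemma}

\begin{proof}
In the first case above, $X\equiv p\pmod\pi$.
In the second case $a\equiv1$ and $X\equiv\sigma\pmod\pi$, so we know $\bar\sigma=\sigma\bmod\pi$.
Moreover $\pi y=Z+2\sigma X-a\sigma^2$.
Replacing $\sigma$ by $\bar\sigma$ changes the right-hand side by $(\sigma-\bar\sigma)(2X-a(\sigma+\bar\sigma))$, and both factors are multiples of $\pi$.
Hence $y\equiv\lfloor (Z+2\bar\sigma X-a\bar\sigma^2)/\pi\rfloor\pmod\pi$.
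\end{proof}

As before, we apply this computation to arbitrary integers $X,Z$ in the ranges of~\eqref{eq:XZ}, and we speak of the levels that they open.
Let $\gamma=1/(2s\mu^5)$.
An element of a screen is described by its position $x$ and a height $h$.
\begin{itemize}
\item Screen $0$ has the elements $(x,h)=(X,Z)$ with $X\in[\kappa]$.
\item Screen $j$, for $1\leq j\leq J$, has the elements $(X/b_j,\,Z/b_j-e\gamma)$ such that $e\in[s]$ is opened by $(X,Z)$.
\item Screen $J+1$ has the elements $(X,\,Z-(s-1)\gamma)$.
\end{itemize}
For $0\leq j\leq J$, we set $\Out=\Delta_jh$ in screen $j$ and $\In=\Delta_jh$ in screen $j+1$.
Then Lemma~\ref{lem:deficit} describes the edges between consecutive screens, with the times $\theta_j$.

We now attach $U$ and $V$.
Let $K=10\mu\Theta\kappa^3$. The {\em keys} $k_q=K\sigma+y$ are pairwise distinct. We set:
$$\begin{array}{ll}
u_q:\ \text{position } -k_q,\quad \Out=k_q^2+Ky+K/2; &\text{screen } 0:\ \In=KZ-X^2;\\[2pt]
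v_q:\ \text{position } k_q,\quad \In=-k_q^2+K(y+\Theta\sigma^2)-K/2;\quad &\text{screen } J+1:\ \Out=KZ+X^2 .
\end{array}$$
The remaining values $\In(u_q)$ and $\Out(v_q)$ are zero.
For $u_q$ and an element of screen $0$, the adjacency condition reads
$$K\,(F_0(X)-Z)+K/2-2Xy\geq0 .$$
For an element of screen $J+1$ and $v_q$, it reads
$$K\,(Z-F_\Theta(X))+K/2+2Xy\geq 0 .$$
Note that $0\leq 2Xy<K/2$.
So $u_q$ is adjacent to exactly the elements of screen $0$ with deficit at least $0$.
Similarly, $v_q$ is adjacent to exactly the elements of screen $J+1$ with deficit at most $(s-1)\gamma$.

\begin{lemma}\label{lem:screens}
There is a monotone path from $u_q$ to $v_q$ through the screens if and only if $q$ is good.
\end{lemma}

\begin{proof}
On such a path, all the deficits lie in $[0,(s-1)\gamma]$.
A deviation $x'-x-\Delta_j\sigma$ is a multiple of $1/(b_jb_{j+1})$.
If it is nonzero, then it costs at least $\mu^{-4}/(2\mu)=s\gamma$, which is too much.
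Hence the path follows the $p^{th}$ ray, where $p\in[\kappa]$ is its position in screen $0$.
In screen $j$, for $1\leq j\leq J$, the deficit is $e_j\gamma$ plus a multiple of $1/b_j$, where $e_j\in[s]$.
Since $1/b_j>s\gamma$, this multiple is zero.
So the element comes from the pair $(X,Z)$ of~\eqref{eq:XZ}, and $e_1\leq\cdots\leq e_J$.
By Lemmata~\ref{lem:read2} and~\ref{lem:sieve}, $(p,\sigma,y)$ satisfies $\varphi$.

Conversely, let $(p,\sigma,y)$ satisfy $\varphi$, and take the levels $e_j$ of Lemma~\ref{lem:sieve}.
The elements of the $p^{th}$ ray with deficits $0,e_1\gamma,\ldots,e_J\gamma,(s-1)\gamma$ are all present, and they form the desired path.
\end{proof}

\subsection{The channels}

Let $M=K^2$.
For every sign $\tau\in\{-1,1\}$ and every query $r$, we add to each of $L_1,\ldots,L_{D-1}$ an element with position $\tau M$ and key $k_r$.
Its two values are $-\tau k_r$, with two exceptions:
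$$\In=-M^2-2M\tau k_r\ \text{ in } L_1,\qquad\qquad \Out=M^2-2M\tau k_r-M\ \text{ in } L_{D-1}.$$
The elements of sign $\tau$ form channel $\tau$.
The values that matter between two inner layers are at most $M$ in absolute value, whereas a channel is at lateral distance at least $M/2$ from the screens and from the other channel.
So the inner vertices of a monotone $UV$-path are all in the screens, or all in the same channel.

\begin{lemma}\label{lem:channel}
There is a monotone path from $u_q$ to $v_{q'}$ through channel $\tau$ if and only if $\tau k_q<\tau k_{q'}$.
\end{lemma}

\begin{proof}
The condition for $u_q$ to be adjacent to the element of key $k_r$ in $L_1$ is $2M\tau(k_r-k_q)+Ky+K/2\geq0$, that is, $\tau k_q\leq\tau k_r$.
Inside the channel, one can move from key $k_r$ to key $k_{r'}$ if and only if $\tau k_r\leq\tau k_{r'}$.
Let $q'=(\sigma',y')$.
The condition for the last edge is
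$$2M\tau(k_{q'}-k_r)-M-\big(K(y'+\Theta\sigma'^2)-K/2\big)\geq0 .$$
The term in parentheses is less than $M$ in absolute value, so this means $\tau k_r<\tau k_{q'}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:disks}}

The system has $n=\Oh^*(\kappa^3)$ elements and is constructed in time $\Oh^*(\kappa^3)$.
Let $B\leq\kappa^4$ be the product of the primes of the encoding.
Multiplying the positions by $Q=2s\mu^5B$ and the values by $Q^2$, we obtain integers of size $\kappa^{\Oh(1)}$.
So Lemma~\ref{lem:real}, applied with a bound larger than the number of elements, gives a disk graph of the required kind.

By Lemmata~\ref{lem:screens} and~\ref{lem:channel}, we have $dist(u_q,v_{q'})=D$ whenever $q\neq q'$, and $dist(u_q,v_q)=D$ if and only if $q$ is good.
All the other distances are at most $D$.
Indeed, every vertex of $U$ or $V$ is the end of a monotone $UV$-path, and every layer is a clique.
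So it is within distance $D$ of all the inner layers.
Two vertices of the inner layers are at distance at most $(D-2)+2$.

\paragraph{Diameter.}
The diameter is $D$ if and only if every query is good.
When $p$ carries the existential variables, this is the $\forall\exists$ problem with $\rho=1/4$.

\paragraph{Distance oracles.}
The formula is satisfiable if and only if one of the $\kappa^3$ distances $dist(u_q,v_q)$ equals $D$.

\paragraph{Radius.}
Add layers $L_{-1},\ldots,L_{-D}$, each with a single element of position $0$ and values $\In=0$, $\Out=M^2$.
They form a path whose first vertex is adjacent to all of $U$.
A vertex of $L_i$ now has eccentricity at least $D+|i|$, and $u_q$ has eccentricity $D$ if and only if $q$ is good.
So the radius is $D$ if and only if $\varphi$ is satisfiable.

\medskip
In the three cases the diameter is $\Oh(s)$, and an algorithm as in the statement would give a total running time of $\Oh^*(\kappa^{4-3\varepsilon})$.
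\hfill\qed

\section{Eccentricities and diameter of unit disk graphs}\label{sec:unit}

\unitdisks*

With unit disks we can no longer choose $\In$ and $\Out$ separately.
This was used above for two purposes: creating parallel rays, and creating the channels.
We replace the parallel rays by a very narrow bundle of diverging rays (Sec.~\ref{sec:beam}).
We replace the channels by a long detour in the plane (Sec.~\ref{sec:ladder} and~\ref{sec:points}).

\subsection{The beam}\label{sec:beam}

We encode the assignments by
$$\alpha,\beta\in[\kappa],\qquad z\in[\kappa^2],\qquad y\in[\kappa^4],\qquad x\in[\kappa^3],$$
so that $w=11$.
We keep $H$, $\sigma$ and $c_i$ from Sec.~\ref{sec:wiener}, and we may assume that $H\leq\kappa$.
Let $\eta=100H^2\kappa^6$.
A {\em group} is a pair $g=(\alpha,\beta)$; we write $S=\eta\sigma$ and $P_g(i)=\eta H\alpha+iS=\eta c_i$.
A {\em label} is an integer $t=\eta^2z+2\eta y$.
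It determines $(z,y)$, and it is a multiple of $2\eta$.
A {\em query} is a pair $(g,t)$.
It is {\em good} if $(\alpha,\beta,z,y,x)$ satisfies $\varphi$ for some $x$.

Rank the groups from $0$ to $\kappa^2-1$ by increasing $\sigma$, breaking ties by decreasing $\alpha$, and let $X_g=10(\kappa^2+\text{rank of }g)$.
Define $X'_g$ in the same way, ranking by decreasing $\sigma$ and then by decreasing $\beta$.
All these numbers are less than $X:=20\kappa^2$.

The {\em beam} is the layered system formed by the following points.
\begin{itemize}
\item For every query $(g,t)$ and $-X_g\leq i\leq 0$, layer $i$ contains $(P_g(i),\,t-iS^2)$. For $i=-X_g$ this is the {\em entry} of $(g,t)$.
\item For every query $(g,t)$ and $H\leq i\leq H+X_g'$, layer $i$ contains $(P_g(i),\,t-iS^2-\eta/2)$. For $i=H+X'_g$ this is the {\em exit} of $(g,t)$.
\item Let $0<i<H$, and let $c\in[H\kappa]$, $|z'|\leq H\kappa^2$ and $|y'|\leq H\kappa^4$ be integers. Layer $i$ contains the {\em safe point} $(\eta c,\ \eta^2z'+2\eta y'-\eta)$.
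For every $x\in[\kappa^3]$ and every $e\in[s]$ opened by $(c,z',y',x)$, it also contains the {\em test point}
$$\big(\eta c+ix,\ \ \eta^2z'+2\eta y'-ix^2-e/s\big).$$
\end{itemize}
The beam has $\Oh^*(\kappa^{10})$ points.

\begin{lemma}\label{lem:outer}
In layer $-X_g$, the entries of the group $g$ have a larger position than all the other points. The same holds for the exits of $g$ in layer $H+X_g'$.
\end{lemma}

\begin{proof}
The other points of layer $-X_g$ belong to groups $\hat g$ with $X_{\hat g}>X_g$. For such a group,
$$P_g(-X_g)-P_{\hat g}(-X_g)=\eta\big(H(\alpha-\hat\alpha)+X_g(\hat\sigma-\sigma)\big).$$
Either $\hat\sigma>\sigma$, and this is positive because $X_g>H\kappa$, or $\hat\sigma=\sigma$ and $\alpha>\hat\alpha$.
For the exits we argue in the same way with $P_g(H+j)=\eta(H\beta+j\sigma)$.
\end{proof}

\begin{lemma}\label{lem:beam}
Let $(g,t)$ be a query.
\begin{enumerate}
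\item For every label $t'<t$, there is a monotone path from the entry of $(g,t)$ to the exit of $(g,t')$.
\item If $(g,t)$ is good, then there is a monotone path from its entry to its exit.
\item If there is a monotone path from the entry of $(g,t_0)$ to the exit of $(g,t_1)$, with $t_0\leq t\leq t_1$, then $(g,t)$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the front of slope $S$ with $F_i(P_g(i))=t-iS^2$.
The points of a query $(g,t')$ have deficit $t-t'$ in the layers $i\leq0$, and deficit $t-t'+\eta/2$ in the layers $i\geq H$.
A safe point with $c=c_i$ has a deficit congruent to $\eta$ modulo $2\eta$.
A test point with $c=c_i$ has deficit
\begin{equation}\label{eq:def}
\eta^2(z-i\sigma^2-z')+2\eta(y-i\sigma x-y')+ix^2+e/s ,
\end{equation}
and $0\leq ix^2+e/s<\eta/2$.
Call this test point {\em aligned} if $z'=z-i\sigma^2$ and $y'=y-i\sigma x$.
These values are within the allowed ranges, and they are congruent to $z$ and $y$ modulo $i$.
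So by Lemma~\ref{lem:read}, the aligned point with parameters $(x,e)$ is present if $e$ is open in layer $i$ under $(\alpha,\beta,z,y,x)$, and only then does this tuple produce it.
By Lemma~\ref{lem:deficit}, two aligned points with parameters $(x,e)$ and $(x',e')$, in layers $i$ and $i+1$, are adjacent if and only if
\begin{equation}\label{eq:adj}
(e'-e)/s\ \geq\ ((i+1)x'-ix)^2-(i+1)x'^2+ix^2\ =\ i(i+1)(x'-x)^2 .
\end{equation}
This means that $x'=x$ and $e'\geq e$.

For the first item, stay at the positions $P_g(i)$, and use the safe points of deficit $\eta$.
This is a path because $t-t'\geq2\eta$.

For the second item, choose a satisfying $x$ and use the aligned points with the levels given by Lemma~\ref{lem:sieve}.
The edge from layer $0$ to layer $1$ exists because the deficit grows by at least $x^2$.
The edge from layer $H-1$ to layer $H$ exists because $\eta/2\geq H^2x^2+1$.

For the third item, all the deficits on the path lie in $[0,\eta/2]$.
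So the squares of its deviations from the slope $S$ sum to at most $\eta/2$.
By the Cauchy--Schwarz inequality, in a layer $0<i<H$ the position of the path is within $\sqrt{(X+H)\eta/2}<\eta/2$ of $\eta c_i$.
Since $0\leq ix<\eta/2$, the point of the path in this layer has $c=c_i$.
Its deficit shows that it is not a safe point.
The first two terms of~\eqref{eq:def} add up to a multiple of $2\eta$, which must be zero.
As $|y-i\sigma x-y'|<\eta/2$, both terms vanish, and so the point is aligned.
By~\eqref{eq:adj}, the parameter $x$ is the same in all these layers and the levels are nondecreasing.
We conclude with Lemma~\ref{lem:sieve}.
\end{proof}

\subsection{The ladder}\label{sec:ladder}

The {\em ladder} is an induced subgraph of the integer grid, whose vertices we call {\em nodes}.
It has two horizontal {\em rows}, at heights $0$ and $100X$, which go from the abscissa $-\max_g X_g$ to $H+\max_g X'_g$.
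For every group $g$, the rows are joined by a {\em source rung} at the abscissa $-X_g$ and by a {\em sink rung} at the abscissa $H+X'_g$.

A rung is a vertical path with some {\em bumps}.
A bump replaces two upward steps by two steps to the right, two steps up and two steps to the left.
It adds $4$ to the length.
The bumps of a rung start at heights $r,r+4,r+8,\ldots$, where $r$ is specified below.
We give $(X-X_g)/2$ bumps to the source rung of $g$ and $(X-X'_g)/2$ bumps to its sink rung.
With $R=102X$, these rungs have lengths $R-2X_g$ and $R-2X'_g$.

Choose pairwise distinct integers $a_g\in[51X,\,51X+\kappa^2)$.
The first bump starts at height $a_g-X_g$ on the source rung, and at height $R-a_g-X'_g$ on the sink rung.
Both heights are between $49X$ and $52X$.
We call $U_g$ and $V_g$ the two nodes where these bumps start.
Each of them has one neighbour below it and one neighbour to its right.
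Since the rungs are at least $10$ apart, the ladder is indeed an induced subgraph, and it has no cycle of length four.

Let $D=R+H$.
From $U_g$ to $V_{g'}$ there is a {\em lower route}, through the bottom row, and an {\em upper route}, through the top row.
Their lengths are
\begin{equation}\label{eq:routes}
D+a_g-a_{g'}\qquad\text{and}\qquad D-a_g+a_{g'} .
\end{equation}
Any other path from $U_g$ to $V_{g'}$ contains a whole third rung, and so its length exceeds $148X>D$.
We orient every edge as in the routes that use it, and we call it {\em lower} or {\em upper} accordingly.

\subsection{The points}\label{sec:points}

Multiply the positions of the beam by $s$ and its heights by $s^2$, so that they become integers.
Let $M$ bound the absolute values of all heights, labels and squared positions, and let $\delta=10^{-7}M^{-2}$.
We place a {\em cluster} of points around each node, and we describe a point by its offset from the node.
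Two points are adjacent in our unit disk graph $G$ if they are at distance at most $1+\delta^2/4$.
All the offsets are shorter than $0.03$.
So every cluster is a clique, and only the clusters of adjacent nodes can be joined by an edge.

\paragraph{Regular points.}
These are defined as follows. All their offsets are shorter than $10^{-6}$.
\begin{itemize}
\item The node $(i,0)$ holds layer $i$ of the beam. A point $(p,h)$ has offset $(\delta^2h/2,\ \delta p)$.
In addition, the entry of $(g,t)$ is moved down by $\delta^2t/2$, and its exit is moved up by $\delta^2t/2$.
\item Every other node $N$ has one point per label $t$, with offset $\frac{\delta^2}{2}t\,d_N$.
Here $d_N\in\{-1,0,1\}^2$ has inner product $+1$ with the direction of each lower edge at $N$, and $-1$ with the direction of each upper edge at $N$.
Such a vector exists, because two parallel edges at $N$ have the same direction and the same type.
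\item Let $P$ be the position of the entries of $g$.
All the clusters of the source rung, from height $1$ up to $U_g$ included, are moved up by $\delta P$.
The cluster of $U_g$ is also moved to the right by $\delta^2P^2/2$.
\item Let $P'$ be the position of the exits of $g$.
All the clusters of the sink rung, from height $1$ up to $V_g$ included, are moved up by $\delta P'$.
The cluster of $V_g$ is also moved to the right by $\delta^2(P'^2-1)/2$.
\end{itemize}
We denote by $u_{g,t}$ and $v_{g,t}$ the points of label $t$ at $U_g$ and $V_g$.

\begin{lemma}\label{lem:hops}
Along the bottom row, the regular points are adjacent as in the beam.
Along any other oriented edge, a point of label $t$ is adjacent to a point of label $t'$ in the next cluster if and only if:
$t'\leq t$ for a lower edge; $t'>t$ for an upper edge that enters some $V_g$; $t'\geq t$ for any other upper edge.
Among the regular points of the bottom row, only the entries and the exits are adjacent to regular points of their rung.
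\end{lemma}

\begin{proof}
Consider an edge with direction $f$, and let $f^\perp$ be a unit vector orthogonal to $f$.
Suppose that the second offset minus the first is $\frac{\delta^2}{2}Af+\delta Bf^\perp$, where $A$ is an integer with $|A|\leq10M$, and $B$ is within $10\delta M$ of an integer $B_0$ with $|B_0|\leq 2M$.
The squared distance is $1+\delta^2(A+B^2)+\delta^4A^2/4$, and the squared threshold is $1+\delta^2/2+\delta^4/16$.
By the choice of $\delta$, the two points are adjacent if and only if $A+B_0^2\leq0$.

On the bottom row, $A+B_0^2=h'-h+(p'-p)^2$.
On the other lower edges it equals $t'-t$.
On the upper edge that leaves $U_g$ it equals $(t-t'-P^2)+P^2$.
On the upper edge that enters $V_g$ it equals $(t-t'-P'^2+1)+P'^2$.
On the remaining upper edges it equals $t-t'$.

Finally, consider a regular point at the foot of a rung that is not an entry or an exit.
By Lemma~\ref{lem:outer}, it is at distance at least $1+\delta-2\delta^2M$ from the regular points above it.
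\end{proof}

\paragraph{Ports and hubs.}
We add a few more points in order to keep the irrelevant distances small.
Let $\lambda=1/100$.
For every node $N$ and every neighbour $N+f$, the cluster of $N$ gets a {\em port} with offset $\lambda f$.
This port is adjacent to the whole cluster of $N+f$.
Moreover, let $N$ be one of the nodes $U_g,V_g$, with neighbours $N+f_1$ and $N+f_2$.
Its cluster gets a {\em hub} with offset $2\lambda(f_1+f_2)$.
Since $f_1$ and $f_2$ are orthogonal, the hub is adjacent to the whole of both neighbouring clusters.

\begin{lemma}\label{lem:ports}
Consider a path with $k$ edges in the ladder, a point $u$ of its first cluster and a point $v$ of its last cluster.
\begin{enumerate}
\item Some point of the last cluster is within distance $k$ of $u$, and so $dist(u,v)\leq k+1$.
\item If an inner node of the path has a hub, then $dist(u,v)\leq k$.
\item Every path of length at most $D$ from $u_{g,t}$ to $v_{g,t'}$ in $G$ follows the lower or the upper route, with one regular point per node.
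\end{enumerate}
\end{lemma}

\begin{proof}
Call a port {\em backward} if it faces the previous node of the path, and {\em forward} if it faces the next one.
For the first item, follow the backward ports.
For the second item, follow the backward ports up to the hub, and the forward ports after it.

For the third item, recall that the two routes are the only shortest paths from $U_g$ to $V_g$, and that they have length $D$.
So the path has exactly one point per node of a route, and its inner clusters have no hub.
A regular point is at distance at least $\sqrt{1+\lambda^2}-10^{-6}$ from all the ports of the next cluster other than the backward one.
A backward port is at least as far from all the regular points of the next cluster, and from all its ports other than the backward one.
The only possible exception would be, after a turn, a port with the same offset; but this port would close a cycle of length four in the ladder.
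These distances exceed the threshold.
Hence, once the path uses a port it can never come back to a regular point.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unit}}

The ladder has $\Oh(\kappa^4)$ nodes and there are $\kappa^6$ labels.
So $G$ has $n=\Oh^*(\kappa^{10})$ vertices, and it is constructed in time $\Oh^*(\kappa^{10})$.

\begin{myclaim}\label{cl:match}
If $t\neq t'$, then $dist(u_{g,t},v_{g,t'})\leq D$. Moreover, $dist(u_{g,t},v_{g,t})\leq D$ if and only if $(g,t)$ is good.
\end{myclaim}

\begin{proofclaim}
If $t'>t$, then we use the upper route, by Lemma~\ref{lem:hops}.
If $t'<t$, or if $t'=t$ and the query is good, then we use the lower route, by Lemmata~\ref{lem:hops} and~\ref{lem:beam}.
Conversely, consider a path of length at most $D$ from $u_{g,t}$ to $v_{g,t}$.
By Lemma~\ref{lem:ports}, it follows a route and it uses regular points only.
This cannot be the upper route, along which the label strictly increases.
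On the lower route, the path enters the beam at an entry of $g$ with a label $t_0\leq t$, and it leaves the beam at an exit of $g$ with a label $t_1\geq t$.
By Lemma~\ref{lem:beam}, the query is good.
\end{proofclaim}

\begin{myclaim}\label{cl:rest}
Every pair of vertices that is not of the form $\{u_{g,t},v_{g,t'}\}$ is at distance at most $D$.
\end{myclaim}

\begin{proofclaim}
Let $u,v$ be two points, in the clusters of $N$ and $N'$.
These two nodes lie on a common cycle of the ladder, formed by two rungs and by the parts of the rows between them.
If the rungs are both source rungs or both sink rungs, then the cycle is shorter than $2R<2D$.
Otherwise it has length $2D$ by~\eqref{eq:routes}, and it goes through some $U_g$ and some $V_{g'}$.
By the first item of Lemma~\ref{lem:ports}, we are done unless we are in the latter case and $N,N'$ are opposite on the cycle.
By the second item, we are also done unless $\{N,N'\}=\{U_g,V_{g'}\}$.
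By~\eqref{eq:routes}, these two nodes are opposite only if $g=g'$.

So we may assume that $v$ is a port or a hub.
Then $v$ is adjacent to the whole cluster of a neighbour $N''$ of $N'$.
One of the two routes joins $N$ to $N''$ with $D-1$ edges.
Hence some point at $N''$ is within distance $D-1$ of $u$, and $dist(u,v)\leq D$.
\end{proofclaim}

By Claims~\ref{cl:match} and~\ref{cl:rest}, the eccentricity of $u_{g,t}$ is at most $D$ if and only if $(g,t)$ is good.
So the eccentricities tell us whether $\varphi$ is satisfiable, and so do the $\kappa^8$ distances $dist(u_{g,t},v_{g,t})$.
Furthermore, the diameter is at most $D$ if and only if every query is good.
When $x$ carries the existential variables, this is the $\forall\exists$ problem with $\rho=3/11$.
In the three cases, an algorithm as in the statement would give a total running time of $\Oh^*(\kappa^{11-10\varepsilon})$.
\hfill\qed

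\begin{remark}
The overhead of all our reductions is polynomial in $s$.
So they also apply to formulas of size $2^{o(\nu)}$, and in particular to polynomial-size branching programs and to circuits of polylogarithmic depth.
The three theorems therefore hold under the corresponding weaker hypotheses (see~\cite{AHVW16}), with ``polylogarithmic'' replaced by $n^{o(1)}$.
\end{remark}

\section{Open problems}\label{sec:ccl}

The main question left by this work is whether $4/3$ is the right exponent for the diameter of arbitrary disk graphs.
For unit disks, we do not know how to raise the exponent $11/10$ of Theorem~\ref{thm:unit} to $4/3$, nor how to extend this theorem to the radius.

Our bounds for the diameter use a quantifier alternation, whereas our bound for the radius does not.
It would be interesting to base the former on Formula-SETH alone, or to show that there is an obstacle to doing so.

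Finally, our screens rely on the fact that a dense graph can be described by few disks.
We do not see how to imitate them in the minor-free graphs studied in~\cite{DHV22}.

\end{document}
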